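\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks

\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\L{{\mathcal L}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf A short proof of Dirichlet heat kernel estimates for non-local perturbations of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
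\maketitle

\begin{abstract}\small
Let $d\ge1$, $0<\beta<\alpha<2$ and $\L^b=\Delta^{\alpha/2}+\S^b$, where $\S^b$ is a jump operator of order $\beta$ with a bounded measurable coefficient $b$. Chen and Yang obtained small-time and large-time estimates for the Dirichlet heat kernel of $\L^b$ in $C^{1,1}$ open sets. We give a short proof of their theorem in its full generality. The proof rests on a pointwise bound for the difference between the perturbed and the unperturbed Dirichlet heat kernels, which we derive from Duhamel's formula. One argument covers all $d$, $\alpha$ and $\beta$, and it needs no Green functions, dual process or principal eigenfunction.
\end{abstract}

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} Primary 60J35, 47G20; Secondary 60J76, 35K08.

\medskip
\noindent\textbf{Keywords and Phrases.} Fractional Laplacian, non-local perturbation, Dirichlet heat kernel, Duhamel's formula, derivative estimate.

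\section{Introduction}

A Markov process with jumps is generated by a non-local operator. If the process is killed when it leaves an open set, its transition density is the Dirichlet heat kernel of that operator. This kernel determines the survival probability and the Green function. It can rarely be computed, so one looks for upper and lower bounds.

For the fractional Laplacian $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$ in $C^{1,1}$ open sets, sharp bounds are due to Chen, Kim and Song \cite{CKS1}. Bogdan, Grzywny and Ryznar \cite{BGR} gave a second proof and treated rougher sets. The bounds were extended to $\Delta^{\alpha/2}+\Delta^{\beta/2}$ in \cite{CKS3} and to gradient perturbations in \cite{CKS2,KS}. Cho and Song \cite{CS} study non-symmetric processes whose global heat kernel has two-sided bounds of stable type. The operators considered here need not satisfy such bounds.

Let $d\ge1$ and $0<\beta<\alpha<2$. Write $\Delta_hf(x):=f(x+h)+f(x-h)-2f(x)$. For a bounded measurable function $b$ on $\R^d\times\R^d$ with $b(x,h)=b(x,-h)$, set
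\[
\L^bf(x):=\frac12\int_{\R^d}\Delta_hf(x)\,j^b(x,x+h)\,\d h,\qquad
j^b(x,x+h):=\frac{\A(d,-\alpha)}{|h|^{d+\alpha}}+\frac{\A(d,-\beta)\,b(x,h)}{|h|^{d+\beta}},
\]
where $\A(d,-\gamma):=\gamma2^{\gamma-1}\pi^{-d/2}\Gamma((d+\gamma)/2)/\Gamma(1-\gamma/2)$. Then $\L^0=\Delta^{\alpha/2}$, and we put $\S^b:=\L^b-\L^0$. Let $\B_A$ be the class of such $b$ for which $\|b\|_\infty\le A$ and, for every $x$, $j^b(x,\cdot)\ge0$ a.e. For $b\in\B_A$, Chen and Wang \cite{CW,CW2} constructed the Feller process $X^b$ generated by $\L^b$ and its transition density $p^b(t,x,y)$. Chen and Yang \cite{CY} then estimated the Dirichlet heat kernel of $X^b$. The purpose of this paper is to give a short proof of their result.

\medskip
\noindent{\bf Notation.} We write $f\lesssim g$ if $f\le cg$ for a constant $c>0$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum. For an open set $D$, let $\delta_D(x):=\mathrm{dist}(x,D^c)$. We put
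\[
\theta:=\beta/\alpha\in(0,1),\qquad \varrho(t,x,y):=t^{1/\alpha}+|x-y|,\qquad
M_{b^+,\lambda}:=\esup_{x\in\R^d,\,|h|>\lambda}\big(b(x,h)\vee0\big),
\]
and, for $a\ge0$ and $r>0$,
\[
J(r):=r^{-d-\alpha},\qquad J^a(r):=r^{-d-\alpha}+ar^{-d-\beta},\qquad
K^a(r):=\big(r^{-d-\alpha}\wedge r^{-d-\beta}\big)+ar^{-d-\beta}.
\]

\medskip
\noindent{\bf Killed process.} Let $\tau_D^b:=\inf\{t>0:X^b_t\notin D\}$. The Dirichlet heat kernel is given by Hunt's formula
\begin{equation}\label{hunt}
p^b_D(t,x,y):=p^b(t,x,y)-\E_x\big[p^b(t-\tau^b_D,X^b_{\tau^b_D},y);\,\tau^b_D<t\big],\qquad x,y\in D,
\end{equation}
and is set equal to $0$ if $x$ or $y$ lies outside $D$. Let $P^{b,D}_t$ be the corresponding semigroup. When $b=0$ we write $p$, $p_D$, $P^D_t$ and $\tau_D$. For bounded $D$, let $\L^{b,D}$ be the generator of $P^{b,D}_t$ in the complex space $L^2(D)$, and let $\lambda_1^{b,D}:=-\sup\mathrm{Re}\,\sigma(\L^{b,D})$.

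\medskip
\noindent{\bf Boundary behavior.} The estimates are stated for the following sets.

\begin{defn}
For $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics $(R_0,\Lambda_0)$ if every $Q\in\partial D$ is the origin of an orthonormal coordinate system in which
$D\cap B(Q,R_0)=\{(\tilde y,y_d)\in B(0,R_0):y_d>\gamma(\tilde y)\}$, where $\gamma(0)=0$, $\nabla\gamma(0)=0$, and $\Lambda_0$ bounds both $|\nabla\gamma|$ and the Lipschitz constant of $\nabla\gamma$. For $d=1$, we require $D$ to be a union of open intervals whose lengths and mutual distances are at least $R_0$, and we put $\Lambda_0:=1$.
\end{defn}

Define
\[
\phi_t(x):=\Big(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\Big)^{\alpha/2},\qquad
\Phi_D(t,x,y):=\phi_t(x)\phi_t(y),
\]
and $f^a_D(t,x,y):=\Phi_D(t,x,y)\big(t^{-d/\alpha}\wedge tJ^a(|x-y|)\big)$. For $\eps>0$ we consider three optional conditions, each required for a.e.\ $(x,y)$:
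\begin{align}
j^b(x,y)&\le\eps^{-1}J(|x-y|),\label{cU}\\
j^b(x,y)&\ge\eps J(|x-y|),\label{cL}\\
j^b(x,y)&\ge\eps J^1(|x-y|).\label{cL1}
\end{align}
Two points $x,y\in D$ are called \emph{$\Lambda_1$-joined} if some rectifiable curve in $D$ of length at most $\Lambda_1|x-y|$ connects them.

\begin{thm}[Chen and Yang {\cite[Theorem 1.2]{CY}}]\label{T:main}
Let $D\subset\R^d$ be a $C^{1,1}$ open set with characteristics $(R_0,\Lambda_0)$, let $A,T>0$, and let $b\in\B_A$. The constants $C_i$ below are positive and depend only on $d,\alpha,\beta,R_0,\Lambda_0,A,T$ and the arguments shown. In {\rm(i)--(iii)}, $t\in(0,T]$ and $x,y\in D$.
\begin{enumerate}
\item For every $\lambda>0$, $p^b_D\le C_0(\lambda)f^a_D$ with $a=M_{b^+,\lambda}$. Under \eqref{cU}, $p^b_D\le C_1(\eps)f^0_D$.

\item There is $R_1=R_1(d,\alpha,\beta,A)>0$ such that $p^b_D(t,x,y)\ge C_2f^0_D(t,x,y)$ for $|x-y|<R_1$. If $|x-y|\ge R_1$ and $x,y$ are $\Lambda_1$-joined for some $\Lambda_1\ge1$, then, with $C_i=C_i(\Lambda_1)$,
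\begin{equation}\label{far}
p^b_D(t,x,y)\ge C_3\,\Phi_D(t,x,y)\Big(\frac{C_4t}{|x-y|}\Big)^{C_5|x-y|}.
\end{equation}

\item Under \eqref{cL}, $p^b_D\ge C_6(\eps)f^0_D$. Under \eqref{cL1}, $p^b_D\ge C_7(\eps)f^1_D$.

\item Let $D$ be bounded, $t\ge T$ and $x,y\in D$. There is $\lambda_0=\lambda_0(d,\alpha,\beta,\diam D,A)>0$ such that $\lambda_1^{b,D}\ge\lambda_0$ and
\begin{equation}\label{lt0}
p^b_D(t,x,y)\le C_8(\diam D)\,\e^{-\lambda_0t}\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}.
\end{equation}
If $p^b_D>0$ on $(0,\infty)\times D\times D$, then \eqref{lt0} holds with $\lambda_1^{b,D}$ and $C_9(D,b)$ in place of $\lambda_0$ and $C_8$. Suppose finally that
{\rm(a)} $\diam D<R_1$, or {\rm(b)} any two points of $D$ are $\Lambda_1$-joined, or {\rm(c)} \eqref{cL} holds. Then $p^b_D>0$ on $(0,\infty)\times D\times D$, and
\begin{equation}\label{lt1}
C_{10}^{-1}\le\frac{p^b_D(t,x,y)}{\e^{-\lambda_1^{b,D}t}\,\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}}\le C_{10},
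\end{equation}
where $C_{10}$ depends also on $\diam D$, on $\Lambda_1$ in case {\rm(b)}, and on $\eps$ in case {\rm(c)}.
\end{enumerate}
\end{thm}

We deduce Theorem \ref{T:main} from the following comparison of $p^b_D$ with $p_D$.

\begin{thm}\label{T:comp}
Let $D,A,T,b$ be as in Theorem \ref{T:main}. Suppose that, for some $a\in[0,A]$ and $N>0$,
\begin{equation}\label{H}
|j^b(x,y)-j^0(x,y)|\le NK^a(|x-y|)\qquad\text{for a.e. }(x,y).
\end{equation}
Then there is $C=C(d,\alpha,\beta,R_0,\Lambda_0,A,T,N)$ such that, for $t\in(0,T]$ and $x,y\in D$,
\[
|p^b_D(t,x,y)-p_D(t,x,y)|\le C\,\Phi_D(t,x,y)\,t\,K^a(\varrho(t,x,y)).
\]
\end{thm}

Every $b\in\B_A$ satisfies \eqref{H} with $a=A$ and $N=\A(d,-\beta)$. Theorem \ref{T:comp} therefore gives $p^b_D/p_D=1+O(\varrho^{\alpha-\beta})$ uniformly up to the boundary. Our proof also shows that \eqref{lt1} holds whenever $p^b_D$ is positive, with a constant that may depend on $D$ and $b$.

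\medskip
\noindent{\bf Strategy.} The natural starting point is Duhamel's formula
\[
p^b_D(t,x,y)=p_D(t,x,y)+\int_0^t\!\!\int_Dp^b_D(t-s,x,z)\,\S^b_zp_D(s,z,y)\,\d z\,\d s .
\]
In \cite{CY} this formula is set aside because $\S^bp_D$ is hard to estimate pointwise. The proof there compares Green functions on small sets, with separate estimates for $\alpha>2\beta$, $\alpha=2\beta$ and $\alpha<2\beta$. It then constructs a dual process, applies boundary Harnack principles, lifts the case $d=1\le\alpha$ to the plane, and uses a principal eigenfunction for large time.

Our observation is that a sharp estimate of $\S^bp_D$ is not needed. It is enough to have
\[
|\S^b_zp_D(s,z,y)|\lesssim\phi_s(y)\,\phi_s(z)^{-\theta}\,K^a(\varrho(s,z,y)).
\]
This bound loses a power of $\delta_D(z)$, but it has the same form for all $d,\alpha,\beta$ and a short proof. Since $\theta<1$, the singular factor is absorbed by the decay in $z$ of the kernel that multiplies it. The factor $\phi_s(y)$ passes to every iterate of the formula, so the decay in $y$ requires no duality. For large time, we trap the spectral radius between the infimum and the supremum of a ratio of kernels.

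\medskip
\noindent{\bf Earlier methods.} The closest work in method is that of Chen, Song, Xie and Xie \cite{CSXX}. They reproved the results of \cite{CKS2,KS} on gradient perturbations by combining Duhamel's formula with the gradient estimate of Kulczycki and Ryznar \cite{KR}. Lemma \ref{L:hess} is a second order analogue of that estimate; Rutkowski \cite{R} also uses Hunt's formula to bound derivatives of Dirichlet heat kernels. Mollification and exhaustion, as in Lemma \ref{L:duh}, are used in \cite{CSXX,CY}. In Lemma \ref{L:conv}, the splitting of the integral is the idea behind the 3P inequality of \cite{BJ}, and moving a boundary factor from $z$ to $y$ has a counterpart in \cite{CSXX}. The one-jump and chaining arguments of Section \ref{S:small} and the exit time bound of Lemma \ref{L:exit} are standard; compare \cite{BGR,CY}. Lemma \ref{L:IS}(i) is a kernel version of the Collatz--Wielandt bounds for positive matrices.

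\medskip
Section \ref{S:pre} states the results we quote, which concern either the whole space or the case $b=0$. No result of \cite{CY} is used. Sections \ref{S:der} and \ref{S:duh} prove Theorem \ref{T:comp}. Sections \ref{S:small} and \ref{S:large} derive the small-time and large-time estimates.

\section{Preliminaries}\label{S:pre}

From now on $D,A,T,b$ are as in Theorem \ref{T:main}. Unless we say otherwise, implied constants depend only on $d,\alpha,\beta,R_0,\Lambda_0,A,T$. We first recall the whole-space results.

\begin{proposition}[{\cite[Theorems 1.1 and 1.3, Section 2]{CW}; see also \cite{CW2}}]\label{P:CW}\
\begin{enumerate}
\item $X^b$ is a conservative Feller process. Its density $p^b$ is jointly continuous, and $p^b(t,x,y)\le c\,tJ^1(\varrho(t,x,y))$ for $t\le T$, where $c=c(d,\alpha,\beta,A,T)$.
\item For $f\in C^2_b(\R^d)$, $\E_xf(X^b_t)=f(x)+\E_x\int_0^t\L^bf(X^b_s)\,\d s$.
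\item For every stopping time $\tau$ and every measurable $g(s,u,v)\ge0$ that vanishes for $u=v$,
\[
\E_x\sum_{s\le\tau}g(s,X^b_{s-},X^b_s)=\E_x\int_0^\tau\!\!\int_{\R^d}g(s,X^b_s,v)\,j^b(X^b_s,v)\,\d v\,\d s .
\]
\item For all $t>0$, $p\asymp tJ(\varrho)$ and $|\nabla^i_xp|\lesssim\varrho^{-i}p$ for $i=1,2$, where $\varrho=\varrho(t,x,y)$.
\end{enumerate}
\end{proposition}

By (ii), the product rule and the Markov property, if $s\mapsto w_s$ is continuously differentiable from $[0,t]$ to $C^2_b(\R^d)$, then
\begin{equation}\label{mart}
w_s(X^b_s)-\int_0^s(\partial_rw_r+\L^bw_r)(X^b_r)\,\d r,\quad 0\le s\le t,\quad\text{is a martingale.}
\end{equation}
For any open set $U$, the strong Markov property shows that $p^b_U(t,x,\cdot)$ is a density of $\P_x(X^b_t\in\cdot\,;t<\tau^b_U)$. It is continuous on $U$ by dominated convergence, because (i) bounds the integrand in \eqref{hunt} by a multiple of $J^1(\delta_U(y))$. Hence the Chapman--Kolmogorov equation for $p^b_U$, and the inequalities $0\le p^b_U\le p^b_D\le p^b$ for $U\subset D$, hold at every point.

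The kernel $p_D$ is symmetric and jointly continuous, and $P^D_t$ is strongly continuous on $L^2(D)$. The only boundary estimate we quote is the following.

\begin{proposition}[{\cite[Theorem 1.1]{CKS1}; see also \cite{BGR}}]\label{P:CKS}
On $(0,T]\times D\times D$ we have $p_D\asymp\Phi_D\,p$, with constants depending only on $d,\alpha,R_0,\Lambda_0,T$.
\end{proposition}

\begin{lemma}\label{L:ball}
There is $r_0=r_0(R_0,\Lambda_0)>0$ such that, for $x\in D$ and $0<r\le r_0$, some ball $B^x_r\subset D$ of radius $r$ contains $x$ and satisfies $\delta_{B^x_r}(x)=\delta_D(x)\wedge r$.
\end{lemma}

\begin{proof}
Every boundary point has an inner tangent ball of a radius $r_0(R_0,\Lambda_0)$; see \cite[Lemma 2.2]{AKSZ}, or take $r_0=R_0/2$ if $d=1$. If $\delta_D(x)\ge r$, use $B(x,r)$. Otherwise $x$ lies on the inner normal at a nearest boundary point, and we use the inner tangent ball of radius $r$ at that point.
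\end{proof}

Let $\frac12B^x_r$ be the concentric ball of half the radius. Its points $z$ satisfy $\delta_D(z)\ge r/2$ and $|z-x|\le2r$.

We finish with some elementary facts. Let $0\le a\le A\vee1$ and $0<s\le t\le T$. Each $g\in\{J^a,K^a\}$ is decreasing and satisfies $g(r)\le2^{d+\alpha}g(2r)$. Moreover,
\begin{gather}
K^a(r)\lesssim r^{-d-\beta},\qquad t^{1-\theta}J(r)\lesssim K^a(r)\quad\text{for }r\ge t^{1/\alpha},\label{JK}\\
\int_{\R^d}\varrho(t,x,y)^{-d-\gamma}\,\d y=c(d,\gamma)\,t^{-\gamma/\alpha}\quad\text{for }\gamma>0,\label{int}\\
\phi_t\le\phi_s\le(t/s)^{1/2}\phi_t,\qquad f^a_D\asymp\Phi_D\,tJ^a(\varrho).\label{fa}
\end{gather}
The second bound in \eqref{JK} holds because $t^{1-\theta}\le r^{\alpha-\beta}\wedge T^{1-\theta}$. For the last relation, consider $|x-y|\le t^{1/\alpha}$ and $|x-y|>t^{1/\alpha}$ separately.

\section{Derivative estimates for the killed stable process}\label{S:der}

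This section contains the three estimates that drive the iteration. They involve only $p_D$. Fix $a\in[0,A]$ and write $K:=K^a$.

\begin{lemma}\label{L:hess}
For $t\le T$ and $y\in D$, the function $p_D(t,\cdot,y)$ is $C^2$ in $D$, and
\[
|\nabla_x^2p_D(t,x,y)|\lesssim\big(\delta_D(x)\wedge t^{1/\alpha}\big)^{-2}p_D(t,x,y).
\]
\end{lemma}

\begin{proof}
By symmetry and \eqref{hunt},
\[
p_D(s,x,w)=p(s,x,w)-\E_w\big[p(s-\tau_D,x,X^0_{\tau_D});\,\tau_D<s\big].
\]
The expectation is at most $p(s,x,w)$, and $|x-X^0_{\tau_D}|\ge\delta_D(x)$. By Proposition \ref{P:CW}(iv) we may differentiate twice under it, and we get
\begin{equation}\label{crude}
|\nabla^i_xp_D(s,x,w)|\lesssim\big(\delta_D(x)\wedge s^{1/\alpha}\big)^{-i}p(s,x,w),\qquad i=1,2.
\end{equation}
This bound also justifies differentiating the Chapman--Kolmogorov equation.

Fix $x\in D$, and put $r:=\delta_D(x)\wedge t^{1/\alpha}$ and $s:=r^\alpha/3$. Then $\phi_{2s}(x)=1$. By \eqref{crude} and two applications of Proposition \ref{P:CKS},
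\[
|\nabla^2_xp_D(2s,x,w)|\lesssim r^{-2}\int_Dp(s,x,z)p_D(s,z,w)\,\d z
\lesssim r^{-2}\phi_s(w)\,p(2s,x,w)\lesssim r^{-2}p_D(2s,x,w).
\]
Multiply by $p_D(t-2s,w,y)$ and integrate in $w$.
\end{proof}

For $z,y\in D$, define
\[
H(s,z,y):=\phi_s(y)\,\phi_s(z)^{-\theta}\,K(\varrho(s,z,y)).
\]

\begin{lemma}\label{L:S}
For $s\le T$ and $z,y\in D$,
\[
\int_{\R^d}\big|\Delta_hp_D(s,\cdot,y)(z)\big|\,K(|h|)\,\d h\lesssim H(s,z,y).
\]
\end{lemma}

\begin{proof}
Put $g:=p_D(s,\cdot,y)$, $\rho:=\varrho(s,z,y)$ and $r:=\delta_D(z)\wedge s^{1/\alpha}\le\rho$. Then $\phi_s(z)^\theta=s^{-\theta/2}r^{\beta/2}$, and for every $h$,
\[
\phi_s(z+h)\le\phi_s(z+h)^\theta\le s^{-\theta/2}(r+|h|)^{\beta/2}.
\]
For $|h|\le\rho/2$ we have $\varrho(s,z+h,y)\ge\rho/2$, so Proposition \ref{P:CKS} gives
\[
g(z+h)\lesssim G\,(r+|h|)^{\beta/2},\qquad\text{where }G:=\phi_s(y)\,s^{1-\theta/2}J(\rho).
\]
Hence $|\Delta_hg(z)|\lesssim G|h|^{\beta/2}$ for $r/2<|h|\le\rho/2$. By Taylor's formula and Lemma \ref{L:hess}, $|\Delta_hg(z)|\lesssim Gr^{\beta/2-2}|h|^2$ for $|h|\le r/2$. Since $K(|h|)\lesssim|h|^{-d-\beta}$,
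\[
\int_{|h|\le\rho/2}|\Delta_hg(z)|K(|h|)\,\d h\lesssim Gr^{-\beta/2}=\phi_s(y)\phi_s(z)^{-\theta}s^{1-\theta}J(\rho).
\]
For the remaining $h$, we use $\int g\lesssim\phi_s(y)$ and $\rho^{-\beta}\le s^{-\theta}$:
\[
\int_{|h|>\rho/2}|\Delta_hg(z)|K(|h|)\,\d h\lesssim K(\rho/2)\int_{\R^d}g(w)\,\d w+g(z)\rho^{-\beta}
\lesssim\phi_s(y)\big(K(\rho)+s^{1-\theta}J(\rho)\big).
\]
By \eqref{JK} and $\phi_s(z)\le1$, both bounds are $\lesssim H(s,z,y)$.
\end{proof}

For $g\in\{J,K\}$, let $F_g(t,x,y):=\Phi_D(t,x,y)\,t\,g(\varrho(t,x,y))$. Thus $p_D\asymp F_J$, and Theorem \ref{T:comp} asserts that $|p^b_D-p_D|\le CF_K$. Let $\omega(\sigma):=(\sigma(1-\sigma))^{-(1+\theta)/2}$. Since $\theta<1$, $\omega$ is integrable on $(0,1)$.

\begin{lemma}\label{L:conv}
For $0<s<t\le T$ and $x,y\in D$,
\begin{align*}
\int_DF_J(t-s,x,z)H(s,z,y)\,\d z&\lesssim t^{-1}\omega(s/t)F_K(t,x,y),\\
\int_DF_K(t-s,x,z)H(s,z,y)\,\d z&\lesssim t^{-\theta}\omega(s/t)F_K(t,x,y).
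\end{align*}
\end{lemma}

\begin{proof}
Put $u:=t-s$, $\rho:=\varrho(s,z,y)$, $\rho':=\varrho(u,x,z)$ and $R:=\varrho(t,x,y)$. For $g\in\{J,K\}$ the integrand is $\Pi\,u\,g(\rho')K(\rho)$, where
\[
\Pi:=\phi_u(x)\,\phi_u(z)\,\phi_s(z)^{-\theta}\phi_s(y).
\]
We first bound $\Pi$. Let
\[
\psi(z):=\frac{\phi_t(z)}{\phi_s(z)}=\Big(1\wedge\frac{\delta_D(z)\vee s^{1/\alpha}}{t^{1/\alpha}}\Big)^{\alpha/2}.
\]
By $\phi_u(z)\le\phi_u(z)^\theta$ and $\phi_u\le(t/u)^{1/2}\phi_t$,
\[
\Pi\le(t/u)^{(1+\theta)/2}\,\Phi_D(t,x,y)\,\frac{\psi(z)^\theta}{\psi(y)}.
\]
Clearly $(s/t)^{1/2}\le\psi\le1$. Also $\delta_D(z)\vee s^{1/\alpha}\le(\delta_D(y)\vee s^{1/\alpha})\,\rho/s^{1/\alpha}$, so $\psi(z)\le\psi(y)(\rho/s^{1/\alpha})^{\alpha/2}$. Therefore $\psi(z)^\theta/\psi(y)$ is at most $(t/s)^{1/2}$, and also at most $(t/s)^{(1-\theta)/2}(\rho/s^{1/\alpha})^{\beta/2}$. It follows that
\begin{equation}\label{Pi}
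\Pi\le\omega(s/t)\,\Phi_D(t,x,y)\min\big\{1,\ (s/t)^\theta(\rho/s^{1/\alpha})^{\beta/2}\big\}.
\end{equation}

Next, $R\le2^{1/\alpha}(\rho+\rho')$. Where $\rho\ge\rho'$, we have $K(\rho)\lesssim K(R)$, and we use the first entry of the minimum in \eqref{Pi}. Where $\rho<\rho'$, we have $g(\rho')\lesssim g(R)$, and we use the second. The integral is thus at most a constant times $\omega(s/t)\Phi_D(t,x,y)$ times
\[
K(R)\int_{\R^d}u\,g(\rho')\,\d z+t\,g(R)\,(s/t)^\theta\int_{\R^d}(\rho/s^{1/\alpha})^{\beta/2}\rho^{-d-\beta}\,\d z .
\]
By \eqref{int}, the second term is $\lesssim t^{1-\theta}g(R)$. The first is $\lesssim K(R)$ if $g=J$, and $\lesssim t^{1-\theta}K(R)$ if $g=K$. Since $t^{1-\theta}J(R)\lesssim K(R)$ by \eqref{JK}, both assertions follow.
\end{proof}

\section{Duhamel's formula}\label{S:duh}

We now prove Theorem \ref{T:comp}. In this section \eqref{H} is assumed, and constants may depend also on $N$. For a non-negative kernel $G$ and $t\le T$, define
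\[
\T G(t,x,y):=\int_0^t\!\!\int_DG(t-s,x,z)H(s,z,y)\,\d z\,\d s .
\]

\begin{lemma}\label{L:series}
For every $c>0$, $\sum_{m\ge1}(c\T)^mF_J\lesssim F_K$, with a constant depending also on $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:conv}, $\T F_J\lesssim F_K$ and, for $\gamma\ge0$,
\[
\T(t^\gamma F_K)\le c_\gamma\,t^{\gamma+1-\theta}F_K,\qquad
c_\gamma:=\mathrm{const}\cdot\int_0^1(1-\sigma)^\gamma\omega(\sigma)\,\d\sigma .
\]
Hence $\T^{m+1}F_J\lesssim T^{m(1-\theta)}\big(\prod_{i=0}^{m-1}c_{i(1-\theta)}\big)F_K$. As $c_\gamma\to0$ when $\gamma\to\infty$, the ratio test applies.
\end{proof}

We use Duhamel's formula as an inequality on the sets
\[
U_n:=\{z:\delta_D(z)>1/n,\ |z|<n\}.
\]
On these sets the a priori bound needed for the iteration is immediate. Write $\tau_n:=\tau^b_{U_n}$ and $q_n:=p^b_{U_n}$.

\begin{lemma}\label{L:duh}
There is a constant $c_*$, independent of $n$, such that for $t\le T$, $x\in U_n$ and $0\le f\in C_c^\infty(D)$,
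\begin{equation}\label{duh}
\big|P^{b,U_n}_tf(x)+e_n-P^D_tf(x)\big|\le c_*\int_D\T q_n(t,x,y)f(y)\,\d y ,
\end{equation}
where $e_n:=\E_x\big[P^D_{t-\tau_n}f(X^b_{\tau_n});\,\tau_n\le t\big]\ge0$. Moreover, $e_n\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $u_s:=P^D_sf$, extended by $0$ outside $D$. By Proposition \ref{P:CKS}, $u_s$ is continuous on $\R^d$. Let $\chi_k$ be a smooth probability density supported in $B(0,1/k)$, where $k>2n$, and put $v_s:=\chi_k*u_s$.

For $g\in C^\infty_c(D)$, Dynkin's formula for $X^0$ gives $P^D_sg=g+\int_0^sP^D_r\Delta^{\alpha/2}g\,\d r$ on $D$. So $s\mapsto P^D_sg$ is continuously differentiable in $L^2(D)$. Taking $g=f$, we see that $s\mapsto v_s$ is continuously differentiable from $[0,t]$ to $C^2_b(\R^d)$. Taking $g=\chi_k(z-\cdot)$ with $z\in U_n$, and using the symmetry of $P^D_s$ for the inner product $(\cdot,\cdot)$ of $L^2(D)$, we get
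\[
\partial_sv_s(z)=\partial_s(P^D_sg,f)=(\Delta^{\alpha/2}g,u_s)=\Delta^{\alpha/2}v_s(z).
\]
Apply \eqref{mart} to $w_s=v_{t-s}$ and stop at $\sigma:=t\wedge\tau_n$. This yields
\begin{equation}\label{dyn}
\E_x\big[v_{t-\sigma}(X^b_\sigma)\big]-v_t(x)=\int_0^t\!\!\int_{U_n}q_n(t-s,x,z)\,\S^bv_s(z)\,\d z\,\d s .
\end{equation}

Let $H_sf(z):=\int_DH(s,z,y)f(y)\,\d y$. Since $|\Delta_hv_s|\le\chi_k*|\Delta_hu_s|$, condition \eqref{H} and Lemma \ref{L:S} give $|\S^bv_s|\le c_*\,\chi_k*H_sf$ a.e.\ on $U_n$. The function $H_sf$ is continuous on $D$. By \eqref{JK} and \eqref{int}, it is at most $c(n,f)s^{-\theta}$ on $\{\delta_D>1/(2n)\}$. Letting $k\to\infty$ in \eqref{dyn}, we obtain \eqref{duh} by dominated convergence.

For large $n$, every $z\notin U_n$ is at distance at least $c(f)(1+|z|)$ from the support of $f$. For such $z$ and $s\le T$, Proposition \ref{P:CKS} gives, with constants depending on $f$,
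\[
u_s(z)\lesssim s\,\phi_s(z)(1+|z|)^{-d-\alpha}\lesssim\delta_D(z)^{\alpha/2}\wedge|z|^{-d-\alpha}\le n^{-\alpha/2}.
\]
Hence $e_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}]
Since $e_n\ge0$, \eqref{duh} shows that $q_n\le p_D+c_*\T q_n$ for all $t\le T$ and $x\in U_n$, and a.e.\ $y$. Iterating,
\[
c_*\T q_n\le\sum_{m=1}^M(c_*\T)^mp_D+(c_*\T)^{M+1}q_n .
\]
On $(0,T]\times U_n\times U_n$, the function $\varrho$ is bounded above and $\Phi_D$ is bounded away from $0$. So $q_n\le p^b\le c(n)F_J$ there, by Proposition \ref{P:CW}(i). By Lemma \ref{L:series}, the last term tends to $0$ as $M\to\infty$. Since $p_D\lesssim F_J$, the same lemma gives $\T q_n\lesssim F_K$, with a constant independent of $n$.

Insert this bound in \eqref{duh} and let $n\to\infty$. Feller processes are quasi-left continuous, so $\tau_n\uparrow\tau^b_D$ a.s. Thus
\[
\big|P^{b,D}_tf(x)-P^D_tf(x)\big|\lesssim\int_DF_K(t,x,y)f(y)\,\d y\qquad\text{for }0\le f\in C^\infty_c(D).
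\]
All three kernels are continuous in $y$, so $|p^b_D-p_D|\lesssim F_K$ at every point.
\end{proof}

\section{Small-time heat kernel estimates}\label{S:small}

The upper bounds and the near-diagonal lower bound follow directly from Theorem \ref{T:comp}. The other lower bounds then come from one jump and a chain of balls.

\subsection{Upper bounds}

\begin{thm}\label{T:up}
Theorem \ref{T:main}{\rm(i)} holds.
\end{thm}

\begin{proof}
We check \eqref{H}. Let $\lambda>0$. For $|h|\le1\vee\lambda$,
\[
|j^b-j^0|(x,x+h)\le\A(d,-\beta)A\,|h|^{-d-\beta}\le\A(d,-\beta)A\,(1\vee\lambda)^{\alpha-\beta}K^0(|h|).
\]
For $|h|>1\vee\lambda$ we have $K^0(|h|)=J(|h|)$ and, almost everywhere,
\[
-\A(d,-\alpha)J(|h|)\le(j^b-j^0)(x,x+h)\le\A(d,-\beta)M_{b^+,\lambda}|h|^{-d-\beta}.
\]
So \eqref{H} holds with $a=M_{b^+,\lambda}$ and $N=N(d,\alpha,\beta,A,\lambda)$. Under \eqref{cU}, take $\lambda=1$ and replace the last upper bound by $\eps^{-1}J(|h|)$. Then \eqref{H} holds with $a=0$ and $N=N(d,\alpha,\beta,A,\eps)$. In both cases $K^a\le J^a$, so Theorem \ref{T:comp}, Proposition \ref{P:CKS} and \eqref{fa} give $p^b_D\le C f^a_D$.
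\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{L:near}
There is $\kappa=\kappa(d,\alpha,\beta,R_0,\Lambda_0,A)\in(0,1]$ such that $p^b_D\gtrsim\Phi_D\,tJ(\varrho)$ whenever $\varrho=\varrho(t,x,y)\le\kappa$. In particular, if $t^{1/\alpha}\le r_0\wedge(\kappa/3)$, then
\begin{equation}\label{inner}
p^b_D(t,x,z)\wedge p^b_D(t,z,x)\gtrsim t^{-d/\alpha}\phi_t(x)\qquad\text{for }x\in D,\ z\in\tfrac12B^x_{t^{1/\alpha}}.
\end{equation}
\end{lemma}

\begin{proof}
Use Theorem \ref{T:comp} with $T=1$, $a=A$ and $N=\A(d,-\beta)$. Together with Proposition \ref{P:CKS} and \eqref{JK}, it gives $p^b_D\ge\Phi_D\,tJ(\varrho)\,(c-c'\varrho^{\alpha-\beta})$ for $\varrho\le1$. This proves the first claim. In \eqref{inner} we have $\varrho(t,x,z)\le3t^{1/\alpha}$ and $\phi_t(z)\ge2^{-\alpha/2}$.
\end{proof}

Set
\[
\eta:=\Big(\frac{\A(d,-\alpha)}{2A\,\A(d,-\beta)}\Big)^{1/(\alpha-\beta)},\qquad
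R_1:=\frac{3\eta}5,\qquad r:=r_0\wedge\frac\kappa{16}\wedge\frac\eta{20},
\]
and define the non-increasing function
\[
\mu(\ell):=1\wedge\einf_{|u-v|\le\ell}j^b(u,v).
\]
Since $j^b(u,v)\ge\frac12j^0(u,v)$ for $|u-v|\le\eta$, and $R_1+8r\le\eta$, we have
\begin{equation}\label{mu}
\mu(\ell+8r)\gtrsim1\qquad\text{for }0\le\ell\le R_1 .
\end{equation}

\begin{lemma}\label{L:chain}
There are constants $t_1,c_1\in(0,1]$ such that, for $n\ge1$, $t\le nt_1$ and any points $x=x_0,x_1,\dots,x_n=y$ of $D$,
\[
p^b_D(t,x,y)\ge\Phi_D(t,x,y)\prod_{i=1}^n\Big(\frac{c_1t}n\,\mu\big(|x_i-x_{i-1}|+8r\big)\Big).
\]
\end{lemma}

\begin{proof}
We first show that, for a suitable $t_1\le r^\alpha$,
\begin{equation}\label{step}
p^b_D(t,x,y)\gtrsim\Phi_D(t,x,y)\,t\,\mu(|x-y|+4r)\qquad\text{for }t\le t_1,\ x,y\in D.
\end{equation}
If $|x-y|\le\kappa/2$, this follows from Lemma \ref{L:near}, because then $\varrho\le\kappa$ and $J(\varrho)\ge1$.

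Otherwise $|x-y|>8r$, and the balls $U:=B^x_r$ and $V:=B^y_r$ have disjoint closures. Keep only the paths that leave $U$ by a jump into $V$. The strong Markov property and Proposition \ref{P:CW}(iii) give
\[
p^b_D(t,x,y)\ge\int_0^t\!\!\int_U\!\int_Vp^b_U(s,x,u)\,j^b(u,v)\,p^b_V(t-s,v,y)\,\d v\,\d u\,\d s .
\]
(With $U$ and $V$ fixed, this holds for a.e.\ $y\in V$, and hence for all $y\in V$ by continuity and Fatou's lemma.) The $C^{1,1}$ characteristics of $U$ and $V$ depend only on $r$. Apply \eqref{inner} to these two sets in place of $D$ and integrate over $z$. Since $\delta_U(x)=\delta_D(x)\wedge r$ and $\delta_V(y)=\delta_D(y)\wedge r$, for $t_1$ small enough and $0<s<t\le t_1$ we get
\[
\int_Up^b_U(s,x,u)\,\d u\gtrsim\phi_s(x)\ge\phi_t(x),\qquad
\int_Vp^b_V(t-s,v,y)\,\d v\gtrsim\phi_{t-s}(y)\ge\phi_t(y).
\]
As $|u-v|\le|x-y|+4r$ on $U\times V$, this proves \eqref{step}.

Now use the Chapman--Kolmogorov equation with $n$ steps of length $t/n$. Let $z_0:=x$ and $z_n:=y$, and restrict the intermediate point $z_i$ to $\frac12B^{x_i}_r$. These balls have volume $\gtrsim1$, and $\phi_{t/n}\gtrsim1$ on them. Also $|z_i-z_{i-1}|\le|x_i-x_{i-1}|+4r$ and $\phi_{t/n}\ge\phi_t$. Applying \eqref{step} to each factor completes the proof.
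\end{proof}

\begin{thm}\label{T:low}
Theorem \ref{T:main}{\rm(ii)} and {\rm(iii)} hold.
\end{thm}

\begin{proof}
Let $t\le T$. Apply Lemma \ref{L:chain} with $n=\lceil t/t_1\rceil$ and $x_0=\dots=x_{n-1}=x$. Here $n\le T/t_1+1$, and $t/n\ge t_1/2$ unless $n=1$. In view of \eqref{mu},
\begin{equation}\label{allt}
p^b_D(t,x,y)\gtrsim\Phi_D(t,x,y)\,t\,\mu(|x-y|+8r).
\end{equation}
If $\varrho\le\kappa$, then $J(\varrho)\asymp J^1(\varrho)$, so Lemma \ref{L:near} and \eqref{fa} give $p^b_D\gtrsim f^1_D\ge f^0_D$. Suppose $\varrho>\kappa$. Then $J^1(\varrho)\lesssim1$ and $|x-y|+8r\le2\varrho$. Consequently, $\mu(|x-y|+8r)$ is at least
\begin{itemize}
\item $cJ(\varrho)$ if $|x-y|<R_1$, by \eqref{mu};
\item $1\wedge\eps J(2\varrho)\ge c(\eps)J(\varrho)$ under \eqref{cL};
\item $1\wedge\eps J^1(2\varrho)\ge c(\eps)J^1(\varrho)$ under \eqref{cL1}.
\end{itemize}
With \eqref{allt} and \eqref{fa}, this proves (iii) and the first part of (ii).

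It remains to prove \eqref{far}. Put $L:=(\Lambda_1+T/t_1)/R_1$ and $n:=\lceil L|x-y|\rceil$. Since $|x-y|\ge R_1$, we have $T/t_1\le n\le2L|x-y|$. Divide the curve joining $x$ to $y$ into $n$ arcs of equal length. Each has length at most $\Lambda_1/L\le R_1$. By Lemma \ref{L:chain} and \eqref{mu}, there is $c_2\in(0,1]$ such that
\[
\frac{p^b_D(t,x,y)}{\Phi_D(t,x,y)}\ge\Big(\frac{c_2t}n\Big)^n\ge\Big(\frac{c_2t}{2L|x-y|}\Big)^{2L|x-y|}.
\]
The last step uses $c_2t/n\le1$.
\end{proof}

\section{Large-time heat kernel estimates}\label{S:large}

In this section $D$ is bounded, and constants may depend also on $\diam D$. Write $P_t:=P^{b,D}_t$ and $\lambda_1:=\lambda_1^{b,D}$.

By Proposition \ref{P:CW}(i) and Schur's test, the operators $P_t$, $t\le1$, are uniformly bounded on $L^2(D)$. For $f\in C_c(D)$, $P_tf\to f$ boundedly and pointwise as $t\to0$. So the semigroup is strongly continuous. Each $P_t$, $t>0$, has a bounded kernel and is therefore compact. For such a semigroup, $\sigma(P_t)\setminus\{0\}=\e^{t\sigma(\L^{b,D})}$; see \cite[Chapter 2, Theorems 2.3 and 2.4]{P}. Gelfand's formula then gives
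\begin{equation}\label{gelf}
\e^{-\lambda_1t}=\lim_{n\to\infty}\|P_{nt}\|_{L^2\to L^2}^{1/n},
\end{equation}
where $\lambda_1=\infty$ if the spectrum is empty.

Let $\varphi:=\delta_D^{\alpha/2}/\|\delta_D^{\alpha/2}\|_{L^2(D)}$. Since $D$ is bounded and contains a ball of radius $r_0$, we have $\varphi\asymp\delta_D^{\alpha/2}\asymp\phi_{T/2}$. Define
\[
I(t):=\inf_{x,y\in D}\frac{p^b_D(t,x,y)}{\varphi(x)\varphi(y)},\qquad
S(t):=\sup_{x,y\in D}\frac{p^b_D(t,x,y)}{\varphi(x)\varphi(y)}.
\]
By Theorem \ref{T:up}, $S(t)<\infty$ for every $t>0$, and $S(T/2)\lesssim1$.

\begin{lemma}\label{L:IS}\
\begin{enumerate}
\item For $t>0$, $I(t)\le\e^{-\lambda_1t}\le S(t)$.
\item For $t\ge T$, $I(T/2)^2(\varphi,P_{t-T}\varphi)\le I(t)\le S(t)\le S(T/2)^2(\varphi,P_{t-T}\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\varphi\|_{L^2}=1$, the Chapman--Kolmogorov equation gives
\[
I(t)^n\varphi(x)\varphi(y)\le p^b_D(nt,x,y)\le S(t)^n\varphi(x)\varphi(y).
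\]
Hence $I(t)^n\le(\varphi,P_{nt}\varphi)\le\|P_{nt}\|_{L^2\to L^2}\le S(t)^n$, and (i) follows from \eqref{gelf}. For (ii), write $P_t=P_{T/2}P_{t-T}P_{T/2}$ and bound the two outer kernels.
\end{proof}

\begin{lemma}\label{L:exit}
There is $\lambda_0=\lambda_0(d,\alpha,\beta,\diam D,A)>0$ such that $\P_x(\tau^b_D>t)\le\e^{-\lambda_0(t-1)}$ for all $x\in D$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $\ell:=\diam D$. Apply Theorem \ref{T:low} to the ball $B(x,3\ell)$ with $T=\Lambda_1=1$. It gives $p^b(1,x,y)\ge c(d,\alpha,\beta,\ell,A)>0$ for $\ell<|x-y|<2\ell$. These points $y$ lie outside $D$, so $\P_x(\tau^b_D>1)\le\e^{-\lambda_0}$ for a suitable $\lambda_0$. Now iterate with the Markov property.
\end{proof}

\begin{thm}\label{T:large}
Theorem \ref{T:main}{\rm(iv)} holds. Moreover, if $p^b_D>0$ on $(0,\infty)\times D\times D$, then \eqref{lt1} holds with a constant depending also on $D$ and $b$.
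\end{thm}

\begin{proof}
By Lemma \ref{L:exit}, $(\varphi,P_s\varphi)\le\|\varphi\|_\infty^2|D|\,\e^{-\lambda_0(s-1)}$. So Lemma \ref{L:IS} gives
\[
\e^{-\lambda_1t}\le S(t)\lesssim\e^{-\lambda_0t}\qquad\text{for }t\ge T.
\]
This proves \eqref{lt0}, and letting $t\to\infty$ gives $\lambda_1\ge\lambda_0$.

Suppose that $I(T/2)>0$, and put $Q:=(S(T/2)/I(T/2))^2$. By Lemma \ref{L:IS}(ii), $S(t)\le QI(t)$ for $t\ge T$. By Lemma \ref{L:IS}(i),
\[
Q^{-1}\e^{-\lambda_1t}\le I(t)\le S(t)\le Q\,\e^{-\lambda_1t}\qquad\text{for }t\ge T.
\]
This is \eqref{lt1}. It therefore remains only to bound $I(T/2)$ from below.

Under any of (a), (b) and (c), Theorem \ref{T:low} applies to every pair $x,y\in D$. Since $|x-y|\le\diam D$, it gives $I(T/2)\ge c>0$, where $c$ has the dependence allowed for $C_{10}$. As $T$ is arbitrary, it also shows that $p^b_D>0$ on $(0,\infty)\times D\times D$.

Finally, assume only that $p^b_D>0$. Fix $s\le T/6$ with $\rho:=s^{1/\alpha}\le r_0\wedge(\kappa/3)$. By the Chapman--Kolmogorov equation and \eqref{inner},
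\[
p^b_D(T/2,x,y)\ge c(s)\,\varphi(x)\varphi(y)\int_{\frac12B^x_\rho}\int_{\frac12B^y_\rho}p^b_D(T/2-2s,u,v)\,\d v\,\d u .
\]
The integrand is bounded and positive, so the double integral is a continuous positive function of the centers of the two balls. These centers lie in the compact set $\{\delta_D\ge\rho\}$. Hence $I(T/2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Combine Theorems \ref{T:up}, \ref{T:low} and \ref{T:large}.
\end{proof}

\end{document}
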